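\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,thm-restate,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof for Stochastic Load Balancing\\ on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of assigning jobs with independent random sizes to unrelated machines, in advance, so as to minimize the expected makespan. Gupta, Kumar, Nagarajan and Shen proved that this problem has a constant-factor approximation algorithm. We give a short proof of their theorem, with the explicit factor $10$. Earlier proofs depend on a converse to the Chernoff bound that goes back to Kleinberg, Rabani and Tardos. We replace it by one observation: the effective size is \emph{superadditive} if each random variable is capped at one and charged linearly for its excess. This takes a few lines to prove, holds for all distributions, and handles small and large sizes together. Apart from linear programming, the only result used without proof is the deterministic rounding theorem of Shmoys and Tardos.
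\end{abstract}

\section{Introduction}

We study makespan minimization on unrelated machines. When the job sizes are known, this problem has a classical $2$-approximation algorithm~\cite{LST,ST}. In the stochastic version, job $j$ has a random size $X_{ij}$ on machine $i$, different jobs are independent, and only the distributions are given. An algorithm must choose the set $J_i$ of jobs for each of the $m$ machines before any size is revealed, and it pays
\[
\E\Big[\max_{i\in[m]}\ \sum_{j\in J_i}X_{ij}\Big].
\]

Kleinberg, Rabani and Tardos~\cite{KRT} obtained a constant-factor approximation for identical machines. They replaced each bounded size $X$ by its \emph{effective size} $\beta_k(X)=\log_k\E[k^X]$, a notion due to Hui~\cite{Hui}, with $k=m$. Gupta, Kumar, Nagarajan and Shen~\cite{GKNS} settled the case of unrelated machines. Their algorithm solves a linear program (LP) with a constraint for every set of machines, uses the solution to choose a separate $k$ for each machine, and rounds as in~\cite{ST}. The work of Ibrahimpur and Swamy~\cite{IS20} on more general norms contains another proof, with an LP of polynomial size. Theirs is the closest to the proof given here.

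\subsection{Results and Techniques}

We prove the main theorem of~\cite{GKNS} in the following explicit form.

\begin{restatable}{theorem}{MainThm}\label{thm:main}
For independent jobs with arbitrary size distributions on unrelated machines, a deterministic polynomial-time algorithm finds an assignment whose expected makespan is at most $10$ times the optimum.
\end{restatable}

An argument based on effective sizes has an easy half and a hard half. The easy half is the Chernoff bound: a machine of small effective load rarely overflows. The hard half is the converse, which is needed to show that the optimal assignment satisfies the LP. In~\cite[Lemma~4]{GKNS} it is proved by rounding sizes to powers of two, decomposing jobs into Bernoulli variables, passing to a second notion of effective size, and then invoking the lower bound of~\cite{KRT} for Bernoulli jobs. Sizes above the target need a further lemma from~\cite{KRT}. The converse used in~\cite[Lemma~3.9]{IS20} is also obtained by generalizing the arguments of~\cite{KRT}.

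None of these steps is needed here. We work with the quantity
\[
\gamma_k(X)=\log_k\E\big[k^{\min(X,1)}\big]+k^2\,\E\big[(X-1)^+\big],
\]
and show that $\gamma_k(Y)+\gamma_k(Z)\le\gamma_k(Y+Z)$ for independent $Y,Z\ge0$. The proof only bounds the slopes of $k^x$ and $\log_k x$. The first term of $\gamma_k$ never exceeds one, so independent jobs $X_j$ with total load $L$ satisfy
\[
\sum_j\gamma_k(X_j)\ \le\ \gamma_k(L)\ \le\ 1+k^2\,\E[(L-1)^+].
\]
This is the required converse. It is linear in the jobs, so it can be written directly as an LP constraint. It also covers large sizes, which therefore need no constraint of their own.

The quantity $\gamma_k$ and its superadditivity are, to our knowledge, new. The framework around them is borrowed. Choosing $k$ machine by machine and then applying~\cite{ST} is the idea of~\cite{GKNS}. An LP with one overflow variable per machine, constrained for every $k$, is due to~\cite[Section~6.1]{IS20}. That device is what removes the separation oracle and the iterative classification of machines in~\cite{GKNS}.

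\subsection{Other Related Work}

Molinaro~\cite{Mol} extended the theorem of~\cite{GKNS} to all $\ell_p$ norms. Choosing machine scales whose reciprocals have a bounded sum, as we do below, already appears in his analysis. Ibrahimpur and Swamy treat general monotone symmetric norms in~\cite{IS20}, and give a simpler algorithm with a better guarantee for identical machines in~\cite{IS22}. Better factors are known for special distributions on identical machines~\cite{GI,DKLN}. Models in which some decisions are made after sizes are observed are studied in~\cite{EGMMZ,AGIOS}. This paper concerns only the makespan of a fixed assignment.

\section{Preliminaries}\label{sec:prelim}

There are $n$ jobs and $m$ machines. The sizes $X_{ij}$ are non-negative, and the vectors $(X_{ij})_{i\in[m]}$ of different jobs $j$ are mutually independent. The sizes of one job on different machines may be correlated. An assignment is a partition $\{J_i\}_{i=1}^m$ of $[n]$. Its loads $L_i=\sum_{j\in J_i}X_{ij}$ are independent, since they involve disjoint sets of jobs. We write $\OPT$ for the least value of $\E[\max_iL_i]$. Pairs $(i,j)$ with $\E[X_{ij}]=\infty$ are forbidden and are omitted throughout.

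The algorithm uses the distributions only through their means and the two terms of $\gamma_k$. These can be evaluated in polynomial time when, for example, each distribution is given as a list of values and probabilities. Numerical precision is addressed at the end of \S\ref{sec:analysis}.

\medskip
{\bf Scaling the optimal value.} It is enough to give a procedure that either returns an assignment of expected makespan at most $9.7$, or correctly reports that $\OPT>1$. To see this, let $A=\sum_j\min_i\E[X_{ij}]$. The makespan lies between the average load and the total load, so $A/m\le\OPT\le A$. The case $A=0$ is trivial. Otherwise, run the procedure on the sizes $X_{ij}/T$ for $T=1.03^rA/m$ and $r=0,1,2,\dots$, until it returns an assignment. This happens within $O(\log m)$ trials, at some $T\le1.03\cdot\OPT$. The resulting expected makespan is at most $9.7\,T\le10\cdot\OPT$.

\subsection{Capped and Excess Parts}

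We write every non-negative random variable as $X=X'+X''$, where
\[
X':=\min(X,1)\quad\text{(the \emph{capped} part)},\qquad X'':=(X-1)^+\quad\text{(the \emph{excess})}.
\]
This differs from the split in~\cite{KRT,GKNS}, where an outcome above one goes entirely into the second part. We apply the notation to loads as well as to jobs.

The next lemma is the familiar threshold argument for the prophet inequality~\cite{SC,KW}. Its role is played by Lemma~4.2 in~\cite{IS20}.

\begin{lemma}[Total Excess]\label{lem:excess}
If $L_1,\dots,L_m\ge0$ are independent and $\E[\max_iL_i]\le1$, then $\sum_i\E[L_i'']\le1$.
\end{lemma}
\begin{proof}
Let $M=\max_iL_i$ and $q=\Pr[M\le1]$. We have $q>0$ because $\E[M]\le1$. Let $A_i$ be the event that $L_h\le1$ for all $h\ne i$. It is independent of $L_i$ and has probability at least $q$. In every outcome,
\[
M\ \ge\ \mathbf 1_{\{M>1\}}+\sum_iL_i''\,\mathbf 1_{A_i},
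\]
since at most one term of the sum is non-zero, and such a term equals $M-1$. Taking expectations gives $1\ge(1-q)+q\sum_i\E[L_i'']$. Rearrange and divide by $q$.
\end{proof}

\subsection{A Superadditive Effective Size}

\begin{definition}[Effective Sizes]
For an integer $k\ge2$ and a bounded random variable $X$, let $\beta_k(X):=\log_k\E[k^X]$. For any $X\ge0$ of finite mean, let
\[
\gamma_k(X):=\beta_k(X')+k^2\,\E[X''].
\]
\end{definition}

Note that $0\le\beta_k(X')\le1$, and that $\beta_k$ is additive over independent summands.

It helps to picture $X'$ as the contents of a bucket of capacity one, and $X''$ as what has spilled. Pouring two buckets into one may spill some more, and this lowers $\beta_k$. The charge of $k^2$ per unit spilled makes up for the loss.

\begin{lemma}[Superadditivity]\label{lem:super}
If $Y,Z\ge0$ are independent and have finite means, then $\gamma_k(Y)+\gamma_k(Z)\le\gamma_k(Y+Z)$.
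\end{lemma}
\begin{proof}
Let $U=Y'+Z'$, which lies in $[0,2]$. Capping the summands does not change the capped sum, so
\begin{equation}\label{eq:split}
(Y+Z)'=U'\qquad\text{and hence}\qquad(Y+Z)''=U''+Y''+Z''.
\end{equation}
The function $k^x$ has slope at most $k^2\ln k$ on $[0,2]$, which gives
\[
\E[k^U]\ \le\ \E[k^{U'}]+k^2\ln k\cdot\E[U''].
\]
The function $\log_kx$ has slope at most $1/\ln k$ on $[1,\infty)$, and $\E[k^{U'}]\ge1$. Therefore
\[
\beta_k(Y')+\beta_k(Z')\ =\ \beta_k(U)\ \le\ \beta_k(U')+k^2\,\E[U''].
\]
Add $k^2\,\E[Y''+Z'']$ to both sides and apply~\eqref{eq:split}.
\end{proof}

\section{Makespan Minimization}

We can now prove the theorem, which we restate.
\MainThm*

In \S\ref{sec:lb} we write an LP that is feasible whenever $\OPT\le1$. In \S\ref{sec:rounding} and \S\ref{sec:analysis} we turn any feasible solution into an assignment of expected makespan at most $9.7$. Together these give the procedure required in \S\ref{sec:prelim}.

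\subsection{The Lower Bound}\label{sec:lb}

The variable $y_{ij}$ is the fraction of job $j$ placed on machine $i$, and $s_i$ stands for the expected excess of that machine's load. The LP asks for $y,s\ge0$ such that
\begin{align}
\sum_iy_{ij}&=1 &&\forall j\in[n],\label{lp:assign}\\
\sum_j\gamma_k(X_{ij})\,y_{ij}&\le1+k^2s_i &&\forall i\in[m],\ \forall k\in\{2,\dots,4m\},\label{lp:load}\\
\sum_is_i&\le1.\label{lp:total}
\end{align}
It has polynomial size, so it can be solved in polynomial time.

\begin{proposition}[Validity of the LP]\label{prop:valid}
If $\OPT\le1$, then \eqref{lp:assign}--\eqref{lp:total} is feasible.
\end{proposition}
\begin{proof}
Let $y$ be the indicator vector of an optimal assignment, let $L_i$ be its loads, and put $s_i=\E[L_i'']$. Then \eqref{lp:assign} is clear and \eqref{lp:total} is Lemma~\ref{lem:excess}. By Lemma~\ref{lem:super} and induction, the left side of \eqref{lp:load} is at most $\gamma_k(L_i)=\beta_k(L_i')+k^2s_i\le1+k^2s_i$.
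\end{proof}

\subsection{The Rounding}\label{sec:rounding}

\paragraph{Intuition.} On machine $i$ we measure sizes with $k_i^2\approx1/s_i$. This value is small enough that \eqref{lp:load} bounds the effective load by a constant. It is also large enough that the Chernoff errors $1/k_i^2$ add up to a constant, by \eqref{lp:total}. We are left with one packing constraint per machine and a linear cost for the excess parts. This is the setting of the following deterministic theorem, which is also the one used in~\cite{GKNS}.

\begin{theorem}[Shmoys and Tardos~\cite{ST}]\label{thm:ST}
Let $p_{ij}\in[0,1]$ and $c_{ij}\ge0$. Suppose that $y\ge0$ satisfies $\sum_iy_{ij}=1$ for all $j$ and $\sum_jp_{ij}y_{ij}\le B$ for all $i$. Then one can find in polynomial time an assignment $\{J_i\}$, using only pairs with $y_{ij}>0$, such that
\[
\sum_{j\in J_i}p_{ij}\le B+1\quad\text{for all }i,\qquad\text{and}\qquad\sum_i\sum_{j\in J_i}c_{ij}\le\sum_{i,j}c_{ij}y_{ij}.
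\]
\end{theorem}

\paragraph{The Rounding Procedure.} Let $(y,s)$ be a feasible solution of the LP.
\begin{enumerate}
\item For each machine $i$, let $k_i$ be the largest $k\in\{2,\dots,4m\}$ with $k^2s_i\le4$. The value $k=2$ qualifies because $s_i\le1$.
\item Apply Theorem~\ref{thm:ST} to $y$, with $p_{ij}=\beta_{k_i}(X_{ij}')$ and $c_{ij}=\E[X_{ij}'']$. Return the resulting assignment $\{J_i\}$.
\end{enumerate}

\subsection{The Analysis}\label{sec:analysis}

\begin{observation}\label{obs:bounds}
The procedure ensures that
\[
\text{\rm(a)}\ \sum_{j\in J_i}\beta_{k_i}(X_{ij}')\le6\ \text{ for all }i,\qquad
\text{\rm(b)}\ \sum_i\sum_{j\in J_i}\E[X_{ij}'']\le\frac{17}{16},\qquad
\text{\rm(c)}\ \sum_i\frac1{k_i^2}\le\frac{10}{16}.
\]
\end{observation}
\begin{proof}
Both terms of $\gamma_k$ are non-negative, so either one may be dropped from \eqref{lp:load}.

(a) Take $k=k_i$ and keep the first term. This gives $\sum_jp_{ij}y_{ij}\le1+k_i^2s_i\le5$, so Theorem~\ref{thm:ST} applies with $B=5$.

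(b) Take $k=4m$ and keep the second term. This gives $\sum_jc_{ij}y_{ij}\le s_i+1/(16m^2)$. Sum over $i$ using \eqref{lp:total}, and recall that rounding does not increase the cost.

(c) If $k_i<4m$, then $4<(k_i+1)^2s_i\le\frac94k_i^2s_i$. So every machine has $1/k_i^2\le\frac9{16}s_i+1/(16m^2)$. Sum over $i$ again.
\end{proof}

\begin{lemma}[The Expected Makespan]\label{lem:final}
The assignment $\{J_i\}$ has expected makespan at most $155/16<9.7$.
\end{lemma}
\begin{proof}
Let $S_i=\sum_{j\in J_i}X_{ij}'$. Since $x\le k^x$ for all real $x$ and all $k\ge2$, we have $S_i\le8+k_i^{S_i-8}$. Hence, in every outcome,
\[
\max_i\sum_{j\in J_i}X_{ij}\ \le\ 8+\sum_ik_i^{S_i-8}+\sum_i\sum_{j\in J_i}X_{ij}''.
\]
By independence and (a), $\E[k_i^{S_i}]\le k_i^6$, so $\E[k_i^{S_i-8}]\le1/k_i^2$. By (c) and (b), the right side has expectation at most $8+\frac{10}{16}+\frac{17}{16}=\frac{155}{16}$.
\end{proof}

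\paragraph{Precision.} To work with rational numbers, replace each $\beta_k(X_{ij}')$ and $\E[X_{ij}'']$ by a non-negative lower estimate with error at most $1/(200n)$. Proposition~\ref{prop:valid} still holds, because the coefficients on the left of \eqref{lp:load} only decrease. Observation~\ref{obs:bounds} holds for the estimates, so for the true values the bounds (a) and (b) each grow by at most $1/200$. With $8+1/200$ in place of $8$, the proof of Lemma~\ref{lem:final} gives $155/16+1/100<9.7$.

\medskip
Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:valid}, Lemma~\ref{lem:final} and the scaling argument of \S\ref{sec:prelim}.

\begin{thebibliography}{GKNS21}

\bibitem[AGI+26]{AGIOS}
D.~Alem\'an Espinosa, N.~Garg, S.~Ibrahimpur, N.~Olver and C.~Swamy.
Stochastic load balancing with machine reservations.
In \emph{IPCO}, 2026. arXiv:2607.25183.

\bibitem[DKLN20]{DKLN}
A.~De, S.~Khanna, H.~Li and H.~Nikpey.
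An efficient PTAS for stochastic load balancing with Poisson jobs.
In \emph{ICALP}, 2020. arXiv:2006.12670.

\bibitem[EGM+25]{EGMMZ}
F.~Eberle, A.~Gupta, N.~Megow, B.~Moseley and R.~Zhou.
Configuration balancing for stochastic requests.
\emph{Mathematical Programming}, 2025.

\bibitem[GI99]{GI}
A.~Goel and P.~Indyk.
Stochastic load balancing and related problems.
In \emph{FOCS}, 1999.

\bibitem[GKNS21]{GKNS}
A.~Gupta, A.~Kumar, V.~Nagarajan and X.~Shen.
Stochastic load balancing on unrelated machines.
\emph{Mathematics of Operations Research}, 46(1), 2021. Preliminary version in \emph{SODA}, 2018. Numbering follows arXiv:1904.07271.

\bibitem[Hui88]{Hui}
J.~Y. Hui.
Resource allocation for broadband networks.
\emph{IEEE Journal on Selected Areas in Communications}, 6(9), 1988.

\bibitem[IS20]{IS20}
S.~Ibrahimpur and C.~Swamy.
Approximation algorithms for stochastic minimum-norm combinatorial optimization.
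In \emph{FOCS}, 2020. Numbering follows arXiv:2010.05127.

\bibitem[IS22]{IS22}
S.~Ibrahimpur and C.~Swamy.
A simple approximation algorithm for vector scheduling and applications to stochastic min-norm load balancing.
In \emph{SOSA}, 2022. arXiv:2111.07244.

\bibitem[KRT00]{KRT}
J.~Kleinberg, Y.~Rabani and \'E.~Tardos.
Allocating bandwidth for bursty connections.
\emph{SIAM Journal on Computing}, 30(1), 2000.

\bibitem[KW12]{KW}
R.~Kleinberg and S.~M. Weinberg.
Matroid prophet inequalities.
In \emph{STOC}, 2012.

\bibitem[LST90]{LST}
J.~K. Lenstra, D.~B. Shmoys and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Mathematical Programming}, 46, 1990.

\bibitem[Mol19]{Mol}
M.~Molinaro.
Stochastic $\ell_p$ load balancing and moment problems via the $L$-function method.
In \emph{SODA}, 2019. arXiv:1810.05245.

\bibitem[SC84]{SC}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
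\emph{Annals of Probability}, 12(4), 1984.

\bibitem[ST93]{ST}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62, 1993.

\end{thebibliography}
\end{document}
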